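# A short proof of tower lower bounds for Ramsey numbers of Steiner systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Dobak, Rödl and Sales proved that there are partial Steiner $(k,k-1)$-systems on $h$ vertices whose four-colour Ramsey number is at least a tower of height $k-1$ in a power of $h$. We give a short, self-contained proof. The classical stepping-up colouring induces few different patterns on sets of $h$ vertices, so one union bound shows that a sparse random hypergraph is monochromatic in none of them. The proof produces linear hypergraphs, and a small change gives arbitrarily large girth and a two-colour bound. This answers the three questions raised by those authors.

## 1. Introduction

Write $[h]=\{1,\dots,h\}$, and let $X^{(k)}$ be the family of $k$-subsets of $X$. For a $k$-uniform hypergraph (*$k$-graph*) $H$, let $R(H;r)$ be the least $N$ such that every $r$-colouring of $[N]^{(k)}$ contains a monochromatic copy of $H$. Put $t_0(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$.

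A $k$-graph is a *$(k,\ell)$-system* if every $\ell$ vertices lie in at most one edge. A $(k,2)$-system is called *linear*. A linear $k$-graph is a $(k,\ell)$-system for every $2\le \ell\le k$.

### Previous results

Erdős and Rado [7] showed that every $k$-graph on $h$ vertices satisfies $R(H;4)\le t_{k-1}(O_k(h))$. The stepping-up construction of Erdős, Hajnal and Rado [6, 9] shows that this is tight for complete $k$-graphs. Basu, Dobak, Rödl and Sales proved that Steiner systems can reach the same tower height.

**Theorem A** ([1, Theorem 1.1]). *For every $k\ge3$ there is $c_k>0$ such that, for all sufficiently large $h$, some $(k,k-1)$-system $H$ on $h$ vertices satisfies $R(H;4)\ge t_{k-1}(h^{c_k})$.*

They report that Conlon, Fox and Sudakov obtained the case $k=3$ independently, in unpublished work that we have not seen. The proof in [1] is the only one we know of. It first establishes a new stepping-up lemma for specially designed families of ordered hypergraphs, by a long case analysis. It then builds a system that contains members of these families in every vertex ordering, using a blow-up, three rounds of concentration estimates and a projective plane.

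Tower-type lower bounds for other sparse hypergraphs were proved by Conlon, Fox and Sudakov [3] and by Bradač, Hunter and Sudakov [2]. Their examples are not Steiner systems. In the off-diagonal setting, He, Nie, Wigderson and Yu [11] found, for every $C>1$, a fixed linear $k$-graph whose Ramsey number against $K_n^{(k)}$ is at least $t_{k-2}((\log n)^C)$ for large $n$.

### What is new

We give a short proof of the following strengthening of Theorem A.

**Theorem 1.** *For every $k\ge 3$ and all sufficiently large $h$, there is a linear $k$-graph $H$ on $h$ vertices with*
$$R(H;4)>t_{k-1}\big(h^{1/(2k+2)}\big).$$

Problem 5.1 of [1] asks for which $\ell$ a $(k,\ell)$-system can satisfy a bound of this form. By Theorem 1, every $2\le\ell\le k$ works.

The whole proof is in Section 2. It uses no outside results: we reprove the classical lower bound for cliques along the way. The one new ingredient is a count of the patterns in the classical colouring, Lemma 4(b). With this count, the only Ramsey property we need from the colouring is that it has no large monochromatic clique.

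A *cycle of length $t\ge2$* consists of distinct vertices $v_1,\dots,v_t$ and distinct edges $e_1,\dots,e_t$ with $v_i,v_{i+1}\in e_i$, indices taken modulo $t$. The *girth* is the length of a shortest cycle. In Section 3 we modify one step of the proof to obtain the following.

**Theorem 2.** *Let $k,g\ge3$ and $c=1/(3kg)$. For all sufficiently large $h$, there is a $k$-graph $H$ on $h$ vertices, of girth at least $g$, with*
$$R(H;4)>t_{k-1}(h^{c})\qquad\text{and}\qquad R(H;2)>t_{k-2}(h^{c}).$$

The first bound with $k=3$ solves Problem 5.2 of [1], where girth 5 was already left open. The second has the tower height of the classical two-colour bound for cliques, which answers the two-colour question in [1, Section 5].

### Sources of the ideas

The colouring and Lemma 4(a) are classical [4, 6, 9]. Hitting a small family of dense sets with a random sample is the basic $\varepsilon$-net argument; see [10]. Using sparse random graphs to obtain large girth goes back to Erdős [5]. Union bounds over all orderings or partitions of a random target graph or hypergraph appear in [1, 2, 8, 12]. Here the union bound runs over all induced colour patterns.

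## 2. Proof of Theorem 1

Let $\chi$ be a colouring of $[N]^{(k)}$. A set is *monochromatic* if all its $k$-subsets have the same colour. The *pattern* of a set $\{x_1<\dots<x_h\}\subseteq[N]$ is the colouring of $[h]^{(k)}$ given by
$$I\longmapsto\chi(\{x_i:i\in I\}).$$
Let $P(\chi,h)$ be the number of different patterns of $h$-subsets of $[N]$.

### From cliques to linear hypergraphs

The first lemma says that a colouring with few patterns and no large monochromatic set avoids some linear hypergraph. The size of $N$ plays no role.

**Lemma 3.** *Let $h\ge s\ge k\ge3$. Let $\chi$ be an $r$-colouring of $[N]^{(k)}$ with no monochromatic $s$-set, and suppose that*
$$r\cdot h!\cdot P(\chi,h)<\exp\Big(\frac{h^2}{k^4s^{2k}}\Big).$$
*Then some linear $k$-graph $H$ on $[h]$ has no monochromatic copy in $\chi$.*

*Proof.* Put $\varepsilon=s^{-k}$. For an injection $f:[h]\to[N]$ and a colour $a$, define the *target*
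$$B(f,a)=\{e\in[h]^{(k)}:\chi(f(e))\ne a\}.$$
A $k$-graph on $[h]$ has no monochromatic copy in $\chi$ exactly when it has an edge in every target. Targets have two properties.

**(i)** *There are at most $r\cdot h!\cdot P(\chi,h)$ different targets.* Indeed, $B(f,a)$ is determined by $a$, the relative order of $f(1),\dots,f(h)$, and the pattern of the image of $f$.

**(ii)** *Every target contains at least a $2\varepsilon$ fraction of $[h]^{(k)}$.* Since $\chi$ has no monochromatic $s$-set, every $s$-subset of $[h]$ contains a member of the target. A uniformly random $k$-subset of a uniformly random $s$-subset of $[h]$ therefore lies in the target with probability at least $1/\binom sk\ge2\varepsilon$.

Let $m=\lceil\varepsilon h^2/k^4\rceil$. Choose the edges $e_1,\dots,e_m$ of $H$ in turn, each uniformly among the $k$-sets that share at most one vertex with every earlier edge.

A given pair of vertices lies in at most a $k^2/h^2$ fraction of all $k$-sets. So each earlier edge forbids at most a $k^4/h^2$ fraction, and at each step the total forbidden fraction is at most $(m-1)k^4/h^2<\varepsilon$. In particular the process never gets stuck, and $H$ is linear.

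Fix a target. By (ii), each new edge lies in it with probability at least $\varepsilon$, whatever the earlier choices were. Hence $H$ misses this target with probability at most
$$(1-\varepsilon)^m\le\exp(-\varepsilon^2h^2/k^4).$$
By (i) and the union bound, with positive probability $H$ misses no target. ∎

### Stepping up creates few patterns

**Lemma 4.** *Let $s\ge k\ge3$ and $r\ge2$, and let $\varphi:[N]^{(k-1)}\to[r]$ have no monochromatic $s$-set. Then there is a colouring $\chi$ of $[2^N]^{(k)}$, with $2r$ colours if $k=3$ and $r$ colours if $k\ge4$, such that*

**(a)** *$\chi$ has no monochromatic $3s$-set;*

**(b)** *$P(\chi,h)\le h^h\,P(\varphi,h)$ whenever $k\le h\le N$.*

*Proof.* Identify $[2^N]$ with $\{0,1\}^N$ in lexicographic order. For $x\ne y$, let $\delta(x,y)\in[N]$ be the first coordinate in which they differ. If $x<y<z$, then $y$ has a 1 in coordinate $\delta(x,y)$ and a 0 in coordinate $\delta(y,z)$. These two coordinates are therefore different, and $\delta(x,z)$ is the smaller one.

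The *$\delta$-sequence* of a set $\{x_1<x_2<\cdots\}$ has terms $\delta_i=\delta(x_i,x_{i+1})$. By the above, consecutive terms are different, and
$$\delta(x_i,x_j)=\min(\delta_i,\dots,\delta_{j-1})\qquad\text{for } i<j.\tag{1}$$

Let $e$ be a $k$-set with $\delta$-sequence $\delta_1,\dots,\delta_{k-1}$. Put $\sigma=1$ if $\delta_1<\delta_2$, and $\sigma=2$ otherwise. Define
$$
\chi(e)=\begin{cases}
\big(\sigma,\ \varphi(\{\delta_1,\delta_2\})\big)&\text{if }k=3,\\
\varphi(\{\delta_1,\dots,\delta_{k-1}\})&\text{if $k\ge4$ and the $\delta$-sequence is monotone},\\
\sigma&\text{otherwise.}
\end{cases}
$$

**(a)** Suppose that $\{x_1<\dots<x_{3s}\}$ is monochromatic. We claim that $\delta_1,\dots,\delta_{2s}$ changes direction at most once. For $k=3$ it never does, because the colour records $\sigma$. For $k\ge4$ and $i\le 2s-2$, a peak $\delta_i<\delta_{i+1}>\delta_{i+2}$ gives $\{x_i,\dots,x_{i+k-1}\}$ colour 1, while a valley $\delta_i>\delta_{i+1}<\delta_{i+2}$ gives it colour 2. So peaks and valleys cannot both occur. Since they alternate, the claim follows.

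Thus one of the halves $\delta_1,\dots,\delta_s$ and $\delta_{s+1},\dots,\delta_{2s}$ is strictly monotone. Take any indices $i_1<\dots<i_{k-1}$ in that half. By (1), the sequence $\delta_{i_1},\dots,\delta_{i_{k-1}}$ is the $\delta$-sequence of

- $\{x_{i_1},x_{i_2},\dots,x_{i_{k-1}},x_{i_{k-1}+1}\}$ if the half is increasing;
- $\{x_{i_1},x_{i_1+1},x_{i_2+1},\dots,x_{i_{k-1}+1}\}$ if it is decreasing.

All these $k$-sets have the same colour under $\chi$. So the $s$ terms of the half form a monochromatic set for $\varphi$, a contradiction.

**(b)** Given $X=\{x_1<\dots<x_h\}$, choose a set $Y=\{y_1<\dots<y_h\}\subseteq[N]$ containing all terms of its $\delta$-sequence. Define $\rho:[h-1]\to[h]$ by $\delta_i=y_{\rho(i)}$. By (1),
$$\delta(x_i,x_j)=y_{\min(\rho(i),\dots,\rho(j-1))}\qquad\text{for } i<j.$$
So for each $I\in[h]^{(k)}$, the map $\rho$ determines the position in $Y$ of every term of the $\delta$-sequence of $\{x_i:i\in I\}$. These positions determine $\sigma$ and whether the sequence is monotone. Together with the pattern of $Y$ under $\varphi$, they also determine the value of $\varphi$ used in the definition of $\chi$.

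Hence $\rho$ and the pattern of $Y$ determine the pattern of $X$. There are at most $h^h$ choices for $\rho$ and $P(\varphi,h)$ for the pattern of $Y$. ∎

### Proof of Theorem 1

Let $n=\lceil h^{1/(2k+2)}\rceil$, with $h$ large enough that $k\le n\le h\le2^n$.

In a uniformly random 2-colouring of $[2^n]^{(2)}$, the expected number of monochromatic $2n$-sets is
$$\binom{2^n}{2n}2^{1-\binom{2n}{2}}\le\frac{2^{n+1}}{(2n)!}<1.\tag{2}$$
So some colouring $\varphi$ has none. Trivially, $P(\varphi,h)\le\binom{2^n}{h}\le 2^{nh}/h!$.

Apply Lemma 4 successively for the uniformities $3,\dots,k$. This gives a 4-colouring $\chi$ of $[t_{k-1}(n)]^{(k)}$ with no monochromatic set of size $s=2\cdot3^{k-2}n$, and with
$$h!\cdot P(\chi,h)\le h^{(k-2)h}\,2^{nh}\le2^{(k-1)nh}.\tag{3}$$

Since $ns^{2k}=O_k(n^{2k+1})=o(h)$, for large $h$ we have $h\ge k^5ns^{2k}\ge s$. Therefore
$$4\cdot h!\cdot P(\chi,h)<\exp(knh)\le\exp\Big(\frac{h^2}{k^4s^{2k}}\Big).$$
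By Lemma 3, some linear $k$-graph $H$ on $h$ vertices has no monochromatic copy in $\chi$. Hence $R(H;4)>t_{k-1}(n)\ge t_{k-1}(h^{1/(2k+2)})$. ∎

Since $k\ge3$, a linear $k$-graph is a $(k,k-1)$-system, so Theorem A is proved as well.

## 3. Large girth and two colours

*Proof of Theorem 2.* Put
$$n=\lceil h^{1/(3kg)}\rceil,\qquad s=2\cdot3^{k-2}n,\qquad\varepsilon=s^{-k},$$
and take $h$ large enough that $n\ge k$ and $s\le h\le2^n$.

**The colourings.** Construct the 4-colouring $\chi$ of $[t_{k-1}(n)]^{(k)}$ as above. It has no monochromatic $s$-set and satisfies (3).

Since $\binom{2n}3\ge\binom{2n}2$, the calculation (2) also gives a 2-colouring of $[2^n]^{(3)}$ with no monochromatic $2n$-set. It too has at most $2^{nh}/h!$ patterns. Applying Lemma 4 for the uniformities $4,\dots,k$ gives a 2-colouring $\chi'$ of $[t_{k-2}(n)]^{(k)}$. This colouring also has no monochromatic $s$-set and satisfies (3).

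By (i) and (ii) in the proof of Lemma 3, the colourings $\chi$ and $\chi'$ together have at most
$$6\cdot2^{(k-1)nh}<\exp(knh)$$
targets, each containing at least a $2\varepsilon$ fraction of $[h]^{(k)}$. It suffices to find a $k$-graph of girth at least $g$ that meets all of them.

**The hypergraph.** Put $m=knhs^k$ and $D=2k^3ns^{2k}$. Choose $m$ edges in turn, each uniformly among the $k$-subsets of $[h]$ that are not forbidden. A $k$-set is now *forbidden* if, in the hypergraph chosen so far,

1. one of its vertices has degree $D$, or
2. two of its vertices are joined by a path of at most $g-2$ edges.

Rule 1 keeps all degrees at most $D$. Rule 2 prevents repeated edges and cycles of length less than $g$.

At most $km/D$ vertices have degree $D$, and each lies in a $k/h$ fraction of all $k$-sets. So rule 1 forbids a fraction of at most $k^2m/(Dh)=\varepsilon/2$.

From any vertex, at most $(kD)^{g-2}$ vertices can be reached by paths of at most $g-2$ edges. So rule 2 forbids a fraction of at most
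$$h(kD)^{g-2}\cdot\frac{k^2}{h^2}.$$
This is less than $\varepsilon/2$ for large $h$, because
$$s^k(kD)^{g-2}=O_{k,g}\big(n^{k+(2k+1)(g-2)}\big)=o(h).$$

Thus at every step less than an $\varepsilon$ fraction of the $k$-sets is forbidden. As before, the process never gets stuck, and it misses any given target with probability at most $(1-\varepsilon)^m\le\exp(-knh)$. By the union bound, some outcome $H$ meets every target. This $H$ has girth at least $g$ and has no monochromatic copy in $\chi$ or in $\chi'$. ∎

The four-colour tower height in Theorems 1 and 2 is best possible, by the Erdős–Rado bound. We have not tried to optimise the exponents of $h$.
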